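\documentclass[11pt]{amsart}
\usepackage{geometry,amsmath,amsthm,amssymb,hyperref}
\DeclareMathOperator{\Inv}{Inv}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sh}{sh}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Lie}{Lie}
\newcommand{\g}{\mathfrak g}
\newcommand{\z}{\mathfrak z}
\newcommand{\A}{\mathcal A}
\newcommand{\Hv}{\mathcal H}
\newcommand{\Weyl}{\mathcal W}
\newcommand{\eps}{\varepsilon}
\newtheorem{Thm}{Theorem}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{remark}
\newtheorem{Rem}[Thm]{Remark}
\newtheorem{Ex}[Thm]{Example}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}

\title{Promotion and Cyclic Sieving Beyond Rectangles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\begin{abstract}
The cyclic sieving theorems for rectangular tableaux describe how rotation acts on the invariants of a tensor power $W^{\otimes l}$. We treat all the multiplicity spaces $\Hom(V_\nu,W^{\otimes l})$, where $W$ is any tensor product of irreducible representations of any semisimple Lie algebra. Our first result is that promotion on invariants conserves a ``shape'' with values in chains of dominant weights. It is constructed by continuing Bethe vectors of the Gaudin model from one circle to several concentric circles. It follows that when $\nu$ is divisible by $l$, the multiplicity space has a basis on which rotation acts, up to a global sign, by promotion. This gives cyclic sieving with the fusion polynomial. For arbitrary $\nu$ we show that signs are the only obstruction to cyclic sieving. We compute these signs, and we express the number of orbits of each size through the free Lie algebra on $W$. In type A this decides, for $\delta$-semistandard tableaux of every shape, whether the generalized Kostka polynomial is a cyclic sieving polynomial.
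\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $X$ be a finite set with an action of $C_l=\langle c\rangle$, and let $\zeta=e^{2\pi i/l}$. A triple $(X,c,f(q))$ exhibits the \emph{cyclic sieving phenomenon} \cite{RSW} if $f(\zeta^e)$ counts the fixed points of $c^e$ for every $e$. Rhoades \cite{Rho} established the phenomenon for promotion on rectangular tableaux. His theorem was extended to other Lie types by Fontaine--Kamnitzer \cite{FK} and Westbury \cite{Wes}, and to rectangular $\delta$-semistandard tableaux by Akhmejanov--Elek \cite{AE}. All of these results concern the multiplicity of the trivial representation, which is the source of the rectangles. Here we allow an arbitrary highest weight.

Let $\g$ be a complex semisimple Lie algebra with root lattice $Q$. Let $\rho$ and $\rho^\vee$ be the half-sums of the positive roots and coroots. Fix $l\geq1$ and a sequence $\vec\lambda=(\lambda^1,\dots,\lambda^r)$ of dominant weights, and put
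\[
|\vec\lambda|=\lambda^1+\dots+\lambda^r,\qquad W=V_{\lambda^1}\otimes\dots\otimes V_{\lambda^r}.
\]
We write $c$ for the cyclic shift $w_1\otimes\dots\otimes w_l\mapsto w_2\otimes\dots\otimes w_l\otimes w_1$ of any $l$th tensor power. Let $\vec\lambda^{\,l}$ be the sequence $\vec\lambda$ repeated $l$ times, and let $\Hv(\vec\lambda^{\,l})$ be the set of invariant elements in the corresponding tensor product of crystals. For $\mathfrak{sl}_m$ these are in bijection with the hives with boundary $\vec\lambda^{\,l}$. The $r$th power of promotion $\partial$ acts on this set.

Sort the $r$ positions into $s$ levels by any surjection $h:\{1,\dots,r\}\to\{1,\dots,s\}$, and let $W_a$ be the tensor product of the $V_{\lambda^i}$ with $h(i)=a$. Regrouping the tensor factors by level gives a $c$-equivariant decomposition
\begin{equation}\label{eq:decomp}
\Inv(W^{\otimes l})=\bigoplus_{\vec\nu}N_{\vec\nu},\qquad
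N_{\vec\nu}=\bigotimes_{a=1}^{s}\Hom\bigl(V_{\nu_a},V_{\nu_{a-1}}\otimes W_a^{\otimes l}\bigr),
\end{equation}
over chains $\vec\nu=(\nu_0,\dots,\nu_s)$ of dominant weights with $\nu_0=\nu_s=0$. All homomorphisms are $\g$-equivariant. Although the regrouping destroys the cyclic order of the factors, promotion respects this decomposition in the following sense.

\begin{Thm}\label{thm:shape}
There is a map $\sh$ from $\Hv(\vec\lambda^{\,l})$ to chains of dominant weights that is constant on $\partial^r$-orbits and has the following property. Each $N_{\vec\nu}$ has a basis indexed by $\sh^{-1}(\vec\nu)$ on which $(-1)^{\langle|\vec\lambda|,2\rho^\vee\rangle}c$ acts as $\partial^r$. This basis consists of projections of Bethe vectors.
\end{Thm}

Let $K_\nu(q)$ be the graded multiplicity of $V_\nu$ in the fusion product of the $rl$ factors of $W^{\otimes l}$, taken at the $rl$th roots of unity (\S\ref{sec:fusion}). We always assume that $l|\vec\lambda|-\nu\in Q$, since otherwise the multiplicity is zero. Write $\kappa^*$ for the highest weight of $V_\kappa^*$.

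\begin{Thm}\label{thm:dilated}
Let $\nu=l\kappa$ with $\kappa$ a dominant weight. There is a $\partial^{r+1}$-stable subset $X\subset\Hv((\vec\lambda,\kappa^*)^l)$ that indexes a basis of $\Hom(V_\nu,W^{\otimes l})$ on which $(-1)^{\langle|\vec\lambda|-\kappa,2\rho^\vee\rangle}c$ acts as $\partial^{r+1}$. The triple
\[
\Bigl(X,\ \partial^{r+1},\ q^{\langle l|\vec\lambda|-\nu,\rho^\vee\rangle}K_\nu(q)\Bigr)
\]
exhibits the cyclic sieving phenomenon.
\end{Thm}

For $\kappa=0$ this is the sieving polynomial of \cite{FK,AE}. Our last theorem covers every $\nu$. Let $\chi_Y$ be the character of a representation $Y$, write $\chi_\nu$ when $Y=V_\nu$, and let $\psi^d$ be the Adams operation $e^\gamma\mapsto e^{d\gamma}$. Define
\[
a_d(Y,\nu)=\langle\psi^d\chi_Y,\chi_\nu\rangle,\qquad
L_d(\nu)=\sum_{\alpha>0}\left(\Bigl\lfloor\frac{\langle\nu+\rho,\alpha^\vee\rangle}{d}\Bigr\rfloor-\Bigl\lfloor\frac{\langle\rho,\alpha^\vee\rangle}{d}\Bigr\rfloor\right).
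\]
For $\eps=\pm1$, let $\Lie^\eps_e(W)\subset W^{\otimes e}$ be the eigenspace of the cyclic shift with eigenvalue $\eps^{e-1}\exp(2\pi i/e)$. By Klyachko's theorem \cite{Kly}, for $\eps=1$ it is isomorphic to the degree $e$ part of the free Lie algebra on $W$.

\begin{Thm}\label{thm:criterion}
Let $\nu$ be any dominant weight. Let $\eps=1$ and $f(q)=K_\nu(q)$, or let $l$ be even, $\eps=-1$ and $f(q)=q^{l/2}K_\nu(q)$. The following are equivalent.
\begin{enumerate}
\item $\Hom(V_\nu,W^{\otimes l})$ has a basis permuted by $\eps c$.
\item Some $C_l$-set exhibits the cyclic sieving phenomenon with $f(q)$.
\item $f(\zeta^e)\geq0$ for every divisor $e$ of $l$.
\item $(-1)^{L_d(\nu)+e\langle|\vec\lambda|,2\rho^\vee\rangle}=\eps^e$ for every factorization $l=de$ with $f(\zeta^e)\neq0$.
\end{enumerate}
When these hold, the number of orbits of size $e$ is $\bigl|a_{l/e}(\Lie^\eps_e(W),\nu)\bigr|$ for each $e\mid l$.
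\end{Thm}

For $\nu=0$ the last statement counts the orbits of promotion of each size.

Recall from \cite{AE} that in a $\delta$-semistandard tableau of content $\gamma$, the $\gamma_i$ entries equal to $i$ form a horizontal or a vertical strip, as prescribed by the letter $\delta_i$. By the Pieri rules, these tableaux count multiplicities in products of symmetric and exterior powers. For such products the fusion polynomial is the generalized cocharge Kostka polynomial \cite{AKS}, \cite[\S4.2]{AE}. Theorems \ref{thm:dilated} and \ref{thm:criterion} therefore specialize as follows.

\begin{Cor}
Let $(\delta,\gamma)$ consist of $l$ copies of one block. The $\delta$-semistandard tableaux of shape $\mu$ and content $\gamma$ admit a $C_l$-action sieved by their generalized Kostka polynomial if and only if that polynomial is nonnegative at all $l$th roots of unity. This always holds when $l$ divides every part of $\mu$.
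\end{Cor}

The closest earlier work is that of Alexandersson, Pfannerer, Rubey and Uhlin \cite{APRU}. They proved that nonnegativity suffices for tuples of skew standard tableaux, using the criterion of Alexandersson--Amini \cite{AA} and estimates for numbers of border-strip tableaux. They also deduced the existence of a rotation-invariant statistic on permutations that is equidistributed with the Robinson--Schensted shape, which is a forerunner of Theorem \ref{thm:shape}. Their method does not produce the actions. Existence theorems for $q$-dimensions of dilated weights are in \cite{OP}. Our results hold for arbitrary weights in all types, and the actions in Theorems \ref{thm:shape} and \ref{thm:dilated} come from a geometric rotation.

Here is an outline of the proofs. We place the tensor factors on the unit circle. The eigenlines of the Gaudin algebra are then labelled by $\Hv(\vec\lambda^{\,l})$, and rotating the circle permutes them by promotion. This point of view is due to Purbhoo \cite{Pur} for the Wronski map, and in general it rests on the theorem of Halacheva, Kamnitzer, Rybnikov and Weekes \cite{HKRW}. Next we move the factors of level $a$ to a circle of radius $\tau^a$. This loses the real structure but keeps the rotational symmetry. As $\tau\to\infty$, each eigenline approaches one summand of \eqref{eq:decomp}, and this defines $\sh$. Theorem \ref{thm:dilated} follows by choosing a chain for which all but one of the tensor factors of $N_{\vec\nu}$ are trivial. Theorem \ref{thm:shape} also controls the signs of the numbers $a_d(Y,\nu)$. Applying this to $Y=\Lie_e^\eps(W)$ proves Theorem \ref{thm:criterion} with no estimates on the sizes of these numbers.

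Background is collected in \S2. We prove Theorem \ref{thm:shape} in \S3 and the other two theorems in \S4.

\begin{Ex}
Take $\g=\mathfrak{sl}_2$, $l=3$ and $\vec\lambda=(3,1)$, with one position on each of two levels. The eight-dimensional space $\Inv((V_3\otimes V_1)^{\otimes3})$ is the sum of the spaces $\Hom(V_\nu,V_3^{\otimes3})\otimes\Hom(V_\nu,V_1^{\otimes3})^*$ for $\nu=3,1$. We have
\[
\psi^3\chi_3=\chi_9-\chi_7+\chi_3-\chi_1,\qquad \psi^3\chi_1=\chi_3-\chi_1.
\]
For $\nu=3$ the two factors have dimensions $4$ and $1$, and $c$ has trace $1$ on both. So this fiber of $\sh$ consists of a fixed point and an orbit of size three. It is the set $X$ of Theorem \ref{thm:dilated} for $W=V_3$ and $\kappa=1$. For $\nu=1$ both factors have dimension $2$ and trace $-1$. Neither has a basis permuted by $c$, but their tensor product does.
\end{Ex}

\begin{Rem}
Two things are not achieved here. The map $\sh$ is defined by analytic continuation, and we have no tableau algorithm that computes it or recognizes the subset $X$. We also do not answer the question in \cite[\S4.2]{AE} of finding a statistic on hives with generating function $K_\nu(q)$. Our theorems concern this polynomial modulo $q^l-1$.
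\end{Rem}

\section{Definitions and Background}

\subsection{Promotion}
For dominant weights $\lambda^1,\dots,\lambda^n$, let $\Hv(\lambda^1,\dots,\lambda^n)$ be the set of highest weight elements of weight zero in the crystal $B(\lambda^1)\otimes\dots\otimes B(\lambda^n)$.

\begin{Def}
\emph{Promotion} is the bijection $\partial:\Hv(\lambda^1,\dots,\lambda^n)\to\Hv(\lambda^2,\dots,\lambda^n,\lambda^1)$ given by the crystal commutor \cite{HK} that exchanges the first factor with the product of the others.
\end{Def}

Let $R$ be the linear map that moves the first tensor factor of a representation to the end. On $W^{\otimes l}$ we have $c=R^r$. Lusztig showed that $(-1)^{\langle\lambda^1,2\rho^\vee\rangle}R$ preserves the dual canonical bases of invariants, and Westbury identified the induced bijection with promotion. We use their result in the following form.

\begin{Thm}[{\cite[28.2.9]{Lus}, \cite{Wes}; see also \cite{FK}}]\label{thm:LW}
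Let $\eps=(-1)^{\langle|\vec\lambda|,2\rho^\vee\rangle}$. For every $e$, the trace of $(\eps c)^e$ on $\Inv(W^{\otimes l})$ is the number of fixed points of $\partial^{re}$ on $\Hv(\vec\lambda^{\,l})$.
\end{Thm}

\subsection{Gaudin Algebras}
Write $x[-m]=x\otimes t^{-m}$. Let $\z\subset U(t^{-1}\g[t^{-1}])$ be the Feigin--Frenkel center, that is, the space of $\g[[t]]$-invariants in the vacuum module at the critical level. We need the following standard properties \cite{FF,Fre}.
\begin{enumerate}
\item[(Z1)] $\z$ is a commutative subalgebra. It is graded by $\deg x[-m]=m$, and it is stable under the derivation $T:x[-m]\mapsto m\,x[-m-1]$.
\item[(Z2)] Let $P_1,P_2,\dots$ be homogeneous generators of $S(\g)^\g$. For each $i$ there is a homogeneous $S_i\in\z$ of degree $\deg P_i$ whose leading PBW term is $P_i$, written in the variables $x[-1]$.
\item[(Z3)] Changes of the formal coordinate $t$ act on the vacuum module and preserve $\z$.
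\end{enumerate}

Let $I=\Inv(V_{\lambda^1}\otimes\dots\otimes V_{\lambda^n})$, and let $x^{(j)}$ denote the action of $x\in\g$ on the $j$th factor. For distinct $z_1,\dots,z_n,u\in\mathbb C$, define an algebra homomorphism by
\[
\ev_{u,z}:x[-m]\longmapsto\sum_{j=1}^n(z_j-u)^{-m}x^{(j)}.
\]
Elements of $\z$ are $\g$-invariant, so their images preserve $I$.

\begin{Def}[\cite{FFR}]
The \emph{Gaudin algebra} $\A(z)\subset\operatorname{End}(I)$ is the image of $\z$ under $\ev_{u,z}$. It has \emph{simple spectrum} if it contains an operator with $\dim I$ distinct eigenvalues. In that case its joint eigenlines are the \emph{Bethe lines}, and their nonzero elements are the \emph{Bethe vectors}.
\end{Def}

The next lemma is well known, and we include its short proof.

\begin{Lem}\label{lem:mobius}
The algebra $\A(z)$ does not depend on $u$. If $\phi$ is a M\"obius transformation with all $\phi(z_j)$ finite, then $\A(\phi(z))=\A(z)$.
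\end{Lem}
\begin{proof}
We have $\frac{d}{du}\ev_{u,z}(S)=\ev_{u,z}(TS)$. By (Z1), all Taylor coefficients at $u_0$ of the rational function $\ev_{u,z}(S)$ lie in $\ev_{u_0,z}(\z)$. Hence so do all its values, which proves the first claim.

Invariance under translations follows, and invariance under dilations holds because $\z$ is graded. After translating the source and the target and rescaling, we may assume that $u=0$ and $\phi(z)=z/(1+bz)$.

Let $\phi_b$ be the coordinate change $t^{-1}\mapsto t^{-1}+b$. As a $\g[t^{-1}]$-module, the vacuum module is $U(\g[t^{-1}])/U(\g[t^{-1}])\g$. So (Z3) gives $\phi_b(\z)\subset\z+U(\g[t^{-1}])\g$. Extend $\ev_{0,z}$ to $U(\g[t^{-1}])$ by letting $\g$ act diagonally. Then $\ev_{0,\phi(z)}=\ev_{0,z}\circ\phi_b$, and $U(\g[t^{-1}])\g$ kills $I$. Hence $\A(\phi(z))\subset\A(z)$. Applying this to $\phi^{-1}$ gives equality.
\end{proof}

\begin{Thm}[\cite{HKRW}]\label{thm:HKRW}
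For distinct real $z_j$, the algebra $\A(z)$ has simple spectrum. Regard $(z_1,\dots,z_n,\infty)$ as a point of $\overline M_{0,n+1}(\mathbb R)$. Then the Bethe lines extend continuously to a covering of this space.

For each ordering of the weights, the Bethe lines over the chamber $z_1<\dots<z_n$ can be labelled by $\Hv(\lambda^1,\dots,\lambda^n)$, in such a way that parallel transport, followed by the reordering of the tensor factors, is the action of the cactus group by crystal commutors. In particular, letting $z_1$ pass through $\infty$ to the right of $z_n$ and then applying $R$ induces $\partial$ on labels.
\end{Thm}

\section{Proof of Conservation of Shape}

Set $n=rl$, $\eta=e^{2\pi i/n}$, $I=\Inv(W^{\otimes l})$ and $\eps=(-1)^{\langle|\vec\lambda|,2\rho^\vee\rangle}$. We may assume that $I\neq0$. Then $l|\vec\lambda|\in Q$, so $(\eps c)^l=1$.

Extend $h$ periodically to $\{1,\dots,n\}$. For $\tau\in\mathbb C^\times$ put
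\[
z_j(\tau)=\tau^{h(j)}\eta^j,
\]
and write $\A_\tau=\A(z(\tau))$ when these points are distinct. With indices taken modulo $n$, we have $z_{j+r}(\tau)=\zeta z_j(\tau)$. By Lemma \ref{lem:mobius},
\begin{equation}\label{eq:normalize}
c\,\A_\tau\,c^{-1}=\A(\zeta z(\tau))=\A_\tau.
\end{equation}
Thus $c$ permutes the Bethe lines whenever $\A_\tau$ has simple spectrum.

\subsection{Rotation of Bethe Vectors}

\begin{Prop}\label{prop:bethe}
For all but finitely many $\tau$, including $\tau=1$, the algebra $\A_\tau$ has simple spectrum and there is a basis of Bethe vectors $v_b(\tau)$, $b\in\Hv(\vec\lambda^{\,l})$, with
\[
\eps c\,v_b(\tau)=v_{\partial^rb}(\tau).
\]
\end{Prop}
\begin{proof}
If $n\le2$, then $\dim I=1$ and the claim is Theorem \ref{thm:LW}. Let $n\geq3$.

Consider points $z_1,\dots,z_n$ in counterclockwise order on the unit circle. Choose a M\"obius transformation that carries the circle to $\mathbb R\cup\{\infty\}$ and these points to an increasing sequence. By Lemma \ref{lem:mobius} and Theorem \ref{thm:HKRW}, the algebra $\A(z)$ has simple spectrum and its Bethe lines receive labels. The possible transformations form a connected set, so the labels do not depend on the choice. In particular, a rigid rotation of the circle changes neither the lines nor their labels.

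The pole of the transformation lies on the arc from $z_n$ to $z_1$. Move it across $z_1$. The image of $z_1$ then passes through $\infty$, while the Bethe lines stay fixed by Lemma \ref{lem:mobius}. By Theorem \ref{thm:HKRW}, the map $R$ takes the line labelled $b$ for $(z_1,\dots,z_n)$ to the line labelled $\partial b$ for $(z_2,\dots,z_n,z_1)$. Starting from $z(1)$, we reach $\zeta z(1)$ after $r$ such steps. Hence $c$ permutes the Bethe lines of $\A_1$ by $\partial^r$.

The operator $(\eps c)^e$ acts by a root of unity on each line that it fixes, and its trace is the sum of these roots of unity. By Theorem \ref{thm:LW}, the trace equals the number of fixed lines. So every one of these roots of unity is $1$.

Now choose $S\in\z$ such that $\ev_{0,z(1)}(S)$ has distinct eigenvalues on $I$. The discriminant of $\ev_{0,z(\tau)}(S)$ is a nonzero Laurent polynomial in $\tau$. Let $\Omega\subset\mathbb C^\times$ be the set where it does not vanish and the $z_j(\tau)$ are distinct. This set is cofinite, hence connected, and it contains $1$.

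Over $\Omega$ the Bethe lines form a covering space. By \eqref{eq:normalize}, $c$ acts on it by deck transformations. Transport the labels from $1$ to $\tau$ along a path in $\Omega$. Then $c$ still acts on labels by $\partial^r$. The scalar by which $(\eps c)^e$ acts on a fixed line is a continuously varying $l$th root of unity, so it is still $1$. To obtain the basis, choose a nonzero vector on one line of each orbit and apply the powers of $\eps c$.
\end{proof}

For definiteness, we reach a large real $\tau$ along the real axis, passing just above each point outside $\Omega$.

\subsection{Separating the Circles}
Let $p_{\vec\nu}$ be the projection of $I$ onto $N_{\vec\nu}$ in \eqref{eq:decomp}. Only finitely many of these are nonzero. From now on $\tau$ is real, and we fix an operator norm on $\operatorname{End}(I)$.

\begin{Lem}\label{lem:limit}
For large $\tau$ there are idempotents $p_{\vec\nu}(\tau)\in\A_\tau$ that converge to $p_{\vec\nu}$ as $\tau\to\infty$.
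\end{Lem}
\begin{proof}
For $1\le a<s$, let $\Delta_a$ be the diagonal action of $U(\g)$ on the factors of level at most $a$. Let $S\in\z$ be homogeneous of degree $D$, and take $u=\tau^{a+1/2}$. The operator $u^D\ev_{u,z(\tau)}(S)\in\A_\tau$ is obtained from $S$ by the substitution
\[
x[-m]\longmapsto\sum_j\bigl(z_j(\tau)/u-1\bigr)^{-m}x^{(j)}.
\]
As $\tau\to\infty$, the $j$th coefficient tends to $(-1)^m$ if $h(j)\le a$, and to $0$ otherwise. So the operator tends to $\Delta_a(\bar S)$, where $\bar S\in U(\g)$ is the image of $S$ under $x[-m]\mapsto(-1)^mx$.

The element $\bar S$ is central because $S$ is $\g$-invariant. By (Z2), the leading term of $\bar S_i$ is $\pm P_i$. Hence the $\bar S_i$ generate the center $Z$ of $U(\g)$.

On $N_{\vec\nu}$ the algebra $\Delta_a(Z)$ acts by the central character of $V_{\nu_a}$. Central characters distinguish dominant weights, so $p_{\vec\nu}$ is a polynomial in the operators $\Delta_a(\bar S_i)$. It is therefore a limit of elements $A(\tau)\in\A_\tau$. For large $\tau$ the eigenvalues of $A(\tau)$ are close to $0$ or $1$. The spectral projection
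\[
p_{\vec\nu}(\tau)=\frac1{2\pi i}\oint_{|w-1|=1/2}(w-A(\tau))^{-1}\,dw
\]
is a polynomial in $A(\tau)$, and it converges to $p_{\vec\nu}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:shape}]
The difference $D$ of two commuting idempotents satisfies $D^3=D$. So two commuting idempotents at distance less than $1$ are equal. We apply this three times in the commutative algebra $\A_\tau$, with $\tau$ large.

First, $p_{\vec\nu}(\tau)p_{\vec\nu'}(\tau)=0$ for $\vec\nu\neq\vec\nu'$, because this idempotent tends to $0$. Second, the sum of the $p_{\vec\nu}(\tau)$ is now an idempotent tending to $1$, so it equals $1$. Third, the idempotent $c\,p_{\vec\nu}(\tau)c^{-1}$ lies in $\A_\tau$ by \eqref{eq:normalize} and tends to $c\,p_{\vec\nu}c^{-1}=p_{\vec\nu}$. So it equals $p_{\vec\nu}(\tau)$.

Each Bethe vector is an eigenvector of every $p_{\vec\nu}(\tau)$, so it lies in the image of exactly one of them. Define $\sh(b)=\vec\nu$ if $v_b(\tau)$ lies in the image of $p_{\vec\nu}(\tau)$. This image is $c$-stable, so $\sh(\partial^rb)=\sh(b)$.

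Since $\|p_{\vec\nu}-p_{\vec\nu}(\tau)\|<1$, each of these two projections is injective on the image of the other. So $p_{\vec\nu}$ maps the image of $p_{\vec\nu}(\tau)$ isomorphically onto $N_{\vec\nu}$, and it commutes with $c$. By Proposition \ref{prop:bethe}, the vectors $p_{\vec\nu}\,v_b(\tau)$ with $\sh(b)=\vec\nu$ form the required basis.
\end{proof}

\section{Cyclic Sieving for Arbitrary Highest Weights}

\subsection{Traces and the Fusion Product}\label{sec:fusion}
Let $x\otimes t^k\in\g[t]$ act on $W^{\otimes l}$ by $\sum_j\eta^{jk}x^{(j)}$. The tensor product $v$ of the highest weight vectors generates this module. The grading of $U(\g[t])$ by powers of $t$ gives a filtration $U^{\le k}v$. Its associated graded is the fusion product of Feigin and Loktev \cite{FL}, and $K_\nu(q)$ is the graded multiplicity of $V_\nu$ in it.

As observed in \cite{FK,Wes}, we have $cv=v$ and $c\,(x\otimes t^k)=\zeta^k(x\otimes t^k)\,c$. So $c$ acts by $\zeta^k$ in degree $k$, and $K_\nu(\zeta^e)$ is the trace of $c^e$ on $\Hom(V_\nu,W^{\otimes l})$.

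If $l=de$, then $c^e$ permutes the $l$ copies of $W$ in $e$ cycles of length $d$. For a group element $g$, the trace of $c^eg$ on $W^{\otimes l}$ is therefore $\chi_W(g^d)^e$. This gives
\begin{equation}\label{eq:trace}
K_\nu(\zeta^e)=\tr\bigl(c^e\mid\Hom(V_\nu,W^{\otimes l})\bigr)=a_d(W^{\otimes e},\nu).
\end{equation}
The same argument shows that the trace of any power $c^j$ is an integer that depends only on $\gcd(j,l)$.

\subsection{Dilated Weights}
\begin{proof}[Proof of Theorem \ref{thm:dilated}]
Apply Theorem \ref{thm:shape} to the sequence $(\vec\lambda,\kappa^*)$, with $\vec\lambda$ on level $1$ and $\kappa^*$ on level $2$. Let $X$ be the fiber of $\sh$ over $(0,l\kappa,0)$. The corresponding summand is
\[
\Hom(V_{l\kappa},W^{\otimes l})\otimes\Inv\bigl(V_{l\kappa}\otimes(V_\kappa^*)^{\otimes l}\bigr).
\]
The second factor is dual to $\Hom(V_{l\kappa},V_\kappa^{\otimes l})$. This space is a line on which $c$ acts trivially, because $c$ fixes the $l$th tensor power of a highest weight vector.

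Since $\langle\kappa^*,2\rho^\vee\rangle=\langle\kappa,2\rho^\vee\rangle$, the sign in Theorem \ref{thm:shape} is
\[
(-1)^{\langle|\vec\lambda|-\kappa,2\rho^\vee\rangle}=\zeta^{\langle l|\vec\lambda|-\nu,\rho^\vee\rangle}.
\]
This gives the basis. Taking traces as in \S\ref{sec:fusion} gives the cyclic sieving.
\end{proof}

\begin{Rem}
The skew case is the same. Use the sequence $(\kappa',\vec\lambda,\kappa^*)$ on three levels and the chain $(0,l\kappa',l\kappa,0)$. Then $\Hom(V_{l\kappa},V_{l\kappa'}\otimes W^{\otimes l})$ has a basis on which $c$ acts, up to a global sign, as $\partial^{r+2}$.
\end{Rem}

\subsection{Signs}
In type A the next proposition follows from Littlewood's theory of cores and quotients \cite{Lit}. Related formulas for the classical groups are in \cite{Lec}. Theorem \ref{thm:shape} lets us treat all types at once.

\begin{Prop}\label{prop:sign}
For all dominant weights $\lambda,\nu$ and all $d\geq1$,
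\[
(-1)^{L_d(\nu)+\langle\lambda,2\rho^\vee\rangle}a_d(V_\lambda,\nu)\geq0.
\]
\end{Prop}
\begin{proof}
Assume that $a_d(V_\lambda,\nu)\neq0$. We first show that its sign depends only on $\lambda$ modulo $Q$, and then compute that sign on a large representation.

Let $\lambda'\in\lambda+Q$ be dominant. Apply Theorem \ref{thm:shape} with $l=d$ to the sequence $(\lambda,\lambda'^*)$ on two levels. The global sign is $+1$, and
\[
N_{(0,\nu,0)}=\Hom(V_\nu,V_\lambda^{\otimes d})\otimes\Hom(V_\nu,V_{\lambda'}^{\otimes d})^*.
\]
The trace of $c$ on this space counts fixed points. By \eqref{eq:trace}, we get $a_d(V_\lambda,\nu)\,a_d(V_{\lambda'},\nu)\geq0$.

Put $Y=V_\lambda\otimes(\mathbb C\oplus\g)^{\otimes2N}$. It contains $V_\lambda$, and all its weights lie in $\lambda+Q$. So for every $N$ the number $a_d(Y,\nu)$ is nonzero and has the sign of $a_d(V_\lambda,\nu)$.

Let $\Weyl$ be the Weyl group, let $m_Y$ be the weight multiplicity function of $Y$, and put $x=\rho/d$. The Weyl character formula gives
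\begin{equation}\label{eq:alt}
a_d(Y,\nu)=\sum_{y\in\Weyl}\sgn(y)\,m_Y\Bigl(\frac{y(\nu+\rho)}d-x\Bigr).
\end{equation}
Let $\Phi_x$ be the root system of those $\alpha$ with $\langle x,\alpha^\vee\rangle\in\mathbb Z$. Let $\Phi_x^+$ be its set of positive roots and $\Weyl_x$ its Weyl group.

Only the points $y(\nu+\rho)/d$ that lie in $x+\lambda+Q$ contribute to \eqref{eq:alt}. This coset is stable under $\Weyl_x$, and the points in question are regular. So they split into free $\Weyl_x$-orbits, and there is at least one orbit. Each orbit contains a unique point $x_j=y_j(\nu+\rho)/d$ that pairs positively with all coroots of $\Phi_x^+$.

Write $A_\gamma=\sum_{w\in\Weyl_x}\sgn(w)e^{w\gamma}$. Since $m_Y$ is $\Weyl$-invariant, we have $a_d(Y,\nu)=\sum_j\sgn(y_j)b_j$, where
\[
b_j=\sum_{w\in\Weyl_x}\sgn(w)\,m_Y(wx_j-x)
=\frac1{|\Weyl_x|}\int(1+\chi_\g)^{2N}\,\chi_\lambda A_x\overline{A_{x_j}}.
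\]
The integrand has exponents in $Q$, and the integral is over the compact torus with character lattice $Q$.

We claim that $b_j>0$ for large $N$. The real function $(1+\chi_\g)^2$ is nonnegative and attains its maximum only at the identity. Both $x$ and $x_j$ are strictly dominant for $\Phi_x^+$. The computation behind the Weyl dimension formula shows that at $\exp(i\theta)$, for small $\theta$,
\[
\chi_\lambda A_x\overline{A_{x_j}}=\bigl(C_j+O(|\theta|)\bigr)\prod_{\alpha\in\Phi_x^+}\alpha(\theta)^2,\qquad C_j>0.
\]
So the real part of the integrand is positive almost everywhere on a fixed neighborhood of the identity. As $N\to\infty$, the integral over this neighborhood exponentially dominates the rest. This proves the claim.

It remains to find $\sgn(y_j)$. Since $x_j-x\in\lambda+Q$,
\[
\sum_{\alpha>0}\lfloor\langle x_j,\alpha^\vee\rangle\rfloor\equiv\sum_{\alpha>0}\lfloor\langle x,\alpha^\vee\rangle\rfloor+\langle\lambda,2\rho^\vee\rangle\pmod2.
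\]
The absolute values of the numbers $\langle x_j,\alpha^\vee\rangle$, $\alpha>0$, are a permutation of the numbers $\langle\nu+\rho,\alpha^\vee\rangle/d$. The number of negative ones is the length of $y_j$. None of the negative ones is an integer, because an integer value forces $\alpha\in\Phi_x^+$. For a positive non-integer $b$ we have $\lfloor-b\rfloor\equiv\lfloor b\rfloor+1\pmod 2$. Hence $\sgn(y_j)=(-1)^{L_d(\nu)+\langle\lambda,2\rho^\vee\rangle}$ for every $j$, and this is the sign of $a_d(Y,\nu)$.
\end{proof}

\subsection{Counting Orbits with the Free Lie Algebra}
\begin{proof}[Proof of Theorem \ref{thm:criterion}]
By \S\ref{sec:fusion}, $f(\zeta^j)$ is the trace of $(\eps c)^j$, and it depends only on $\gcd(j,l)$. A representation of $C_l$ is determined by its character, so (1) and (2) are equivalent. Clearly (2) implies (3).

Let $l=de$. All highest weights of $W^{\otimes e}$ lie in $e|\vec\lambda|+Q$. By Proposition \ref{prop:sign}, every subrepresentation $Y\subset W^{\otimes e}$ satisfies
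\begin{equation}\label{eq:coherent}
(-1)^{L_d(\nu)+e\langle|\vec\lambda|,2\rho^\vee\rangle}a_d(Y,\nu)\geq0.
\end{equation}
Since $f(\zeta^e)=\eps^ea_d(W^{\otimes e},\nu)$, conditions (3) and (4) are equivalent.

Let $\mu$ denote the M\"obius function, and for $e\mid l$ put
\[
o_e=\frac1e\sum_{k\mid e}\mu(e/k)f(\zeta^k).
\]
By M\"obius inversion, a $C_l$-set is sieved by $f$ exactly when it has $o_e$ orbits of size $e$ for every $e\mid l$; compare \cite{AA}. So we must show that (3) makes each $o_e$ a nonnegative integer.

Let $c_e$ be the cyclic shift of $W^{\otimes e}$ and let $\xi=\exp(2\pi i/e)$. The projection onto $E=\Lie^\eps_e(W)$ is
\[
\frac1e\sum_{j=1}^{e}\xi^{-j}\eps^{(e-1)j}c_e^j.
\]
Group the terms by $k=\gcd(j,e)$. In each group $\eps^{(e-1)j}=\eps^{e-k}$, and the numbers $\xi^{-j}$ sum to $\mu(e/k)$. Hence
\[
\chi_E=\frac1e\sum_{k\mid e}\mu(e/k)\,\eps^{e-k}\,(\psi^{e/k}\chi_W)^k.
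\]
Apply $\psi^d$ and take the coefficient of $\chi_\nu$. Since $\psi^d\psi^{e/k}=\psi^{l/k}$, equation \eqref{eq:trace} gives
\[
o_e=\eps^e\,a_d(E,\nu).
\]
In particular $o_e$ is an integer. Now apply \eqref{eq:coherent} to $E$ and to a complement of $E$ in $W^{\otimes e}$. It shows that $o_e$ lies weakly between $0$ and $\eps^ea_d(W^{\otimes e},\nu)=f(\zeta^e)$. So (3) implies $o_e\geq0$. This proves (2) and the formula for the number of orbits.
\end{proof}

\subsection{Example Computation with Tableaux}
Take $\g=\mathfrak{sl}_3$, $l=3$ and $W=S^2\mathbb C^3\otimes\Lambda^2\mathbb C^3$. This corresponds to $\delta=(\mathbf{h},\mathbf{v})^3$ and $\gamma=(2,2)^3$. Each permutation of $(2,1,1)$ is a weight of $W$ with multiplicity $3$. We evaluate \eqref{eq:alt} for $Y=W$, with $\rho=(2,1,0)$. For each of the following shapes only one term contributes.
\[
\begin{array}{c|c|c|c}
\text{shape }\nu&y(\nu+\rho)&\sgn(y)&K_\nu(\zeta)\\\hline
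(4,4,4)&(5,4,6)&+&3\\
(6,3,3)&(8,4,3)&+&3\\
(5,4,3)&(5,7,3)&-&-3
\end{array}
\]
The first row agrees with the three fixed tableaux in the first example of \cite{AE}. By the last row, no action on the tableaux of shape $(5,4,3)$ is sieved by $K_\nu(q)$.

The shape $(6,3,3)=3\cdot(2,1,1)$ is covered by Theorem \ref{thm:dilated}. Since $\Lambda^2\mathbb C^3\cong(\mathbb C^3)^*$, the number of tableaux of this shape is
\[
\dim\Hom\bigl(S^3\mathbb C^3\otimes(\mathbb C^3)^{\otimes3},(S^2\mathbb C^3)^{\otimes3}\bigr).
\]
The common constituents are $(6)$, $(5,1)$, $(4,2)$, $(4,1,1)$, $(3,3)$ and $(3,2,1)$. They contribute
\[
1\cdot1+3\cdot2+3\cdot3+3\cdot1+1\cdot1+2\cdot2=24.
\]
So $X$ consists of three fixed points and seven orbits of size three. By Theorem \ref{thm:criterion}, seven is also the multiplicity of $V_{(6,3,3)}$ in the cubic part of the free Lie algebra on $W$.

\end{document}
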